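\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=15.2cm,textheight=24cm,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sU}{\mathsf U}
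\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Monotone Hadwiger theorems under minimal symmetry]
{Monotone Hadwiger Theorems under Minimal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an arbitrary group of isometries of a sphere, a hyperbolic
space, or any other rank one symmetric space. We show that the monotone
$\Gamma$-invariant valuations on convex sets are all continuous on sets
with nonempty interior if and only if $\Gamma$ has a dense orbit. They are
then locally Lipschitz. A dense orbit suffices on every homogeneous
Riemannian manifold, and in constant curvature it gives continuity at sets
of every dimension. On sets with nonempty interior, these valuations span a
finite-dimensional space if and only if $\Gamma$ has a dense orbit in the
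unit tangent bundle. In that case they are exactly the invariant smooth
valuations with nonnegative first variation. On spheres and hyperbolic
spaces, the Euler characteristic and the quermassintegrals generate them if
and only if the closure of $\Gamma$ contains all orientation-preserving
isometries. On complex projective and complex hyperbolic spaces, we describe
the monotone cone by explicit linear inequalities.
\end{abstract}

\maketitle

\section{Introduction}

A monotone translation-invariant valuation on Euclidean convex bodies is
continuous, by a theorem of McMullen \cite{McMullen}. If it is also rotation
invariant, Hadwiger's theorem expresses it through the intrinsic volumes.
Bernig and J.~Fu \cite{BernigFu} characterized monotonicity of smooth
translation-invariant valuations by their first variation, and determined
the monotone cone for the unitary group.

Curved analogues are recent. Continuous invariant valuations on $\Sph^n$
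were classified by Knoerr \cite{KnoerrS} and by Wang and Wu \cite{WangWu}.
H.~Fu \cite[Theorem~1.1]{Fu} and Lotz \cite{Lotz} proved that monotone
$\SO(n+1)$-invariant valuations on $\Sph^n$ are continuous, and classified
them. H.~Fu also treated $\Hyp^n$ under the full isometry group
\cite[Theorem~1.2]{Fu}, and Knoerr \cite{KnoerrH} obtained the continuous
hyperbolic classification under its identity component. In \cite{Fu,Lotz},
continuity is a consequence of the classification. The proofs use polytopes
and all rotations about a point. We ask how much symmetry each conclusion
needs, and we remove the assumption of constant curvature.

Throughout, $M$ is a connected homogeneous Riemannian manifold of dimension
$n\geq2$, $SM$ is its unit tangent bundle, $\Gamma$ is any subgroup of
$\Isom(M)$, and $G$ is the closure of $\Gamma$. Let $\kappa_\pm\geq0$ be the
least constants with $-\kappa_-\leq\sec\leq\kappa_+$, and put
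\[
 r_M\coloneqq\min\bigl\{\tfrac12\operatorname{inj}(M),\
 \pi/(2\sqrt{\kappa_+})\bigr\}\in(0,\infty].
\]
Balls of radius less than $r_M$ are convex; we call them \emph{proper}. Let
$\K(M)$ consist of the compact geodesically convex subsets of proper balls,
including $\varnothing$. For $\Sph^n$ these are the convex sets in open
hemispheres. For real and complex hyperbolic spaces they are all compact
convex sets. A \emph{body} is a member of $\K(M)$ with nonempty interior.
We use the Hausdorff distance $d_H$.

A \emph{valuation} is a map $\mu:\K(M)\to\R$ with $\mu(\varnothing)=0$ such
that $\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ whenever
$K,L,K\cup L\in\K(M)$. It is \emph{monotone} if $\mu(K)\leq\mu(L)$ for
$\varnothing\neq K\subseteq L$. Allowing $K=\varnothing$ only adds the
condition that $\mu$ be nonnegative on points. The Euler characteristic
$\chi$ equals $1$ on nonempty sets.

\begin{theorem}[Automatic Continuity Theorem]\label{thm:continuity}\leavevmode
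\begin{enumerate}
\item If $G$ is transitive on $M$, then every monotone $\Gamma$-invariant
valuation is locally Lipschitz on bodies. If $M$ has constant curvature, it
is locally Lipschitz on all nonempty members of $\K(M)$. If $M=\Sph^n$, every
monotone $\Gamma$-invariant valuation on the family of all closed spherical
convex sets is continuous as well.
\item If $G$ is not transitive on $M$ and no sectional curvature of $M$
vanishes, then some monotone $\Gamma$-invariant valuation is discontinuous at
a body.
\end{enumerate}
\end{theorem}

Part (i) contains McMullen's theorem and the continuity statements of
\cite{Fu,Lotz} for $n\geq2$. It applies, for example, to $\mathrm{SU}(2)$
acting on $\Sph^3$, where the stabilizers are trivial. Outside constant
curvature the restriction to bodies cannot be dropped; see the end of
Section~\ref{sec:continuity}.

For the classification we use smooth valuations, recalled in
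Section~\ref{sec:smooth}. If a smooth convex boundary with outer normal $u$
and shape operator $A$ moves with normal velocity $v$, then a smooth
valuation $\nu$ changes at the rate $\int_{\partial K}v\,F_\nu(x,u;A)$. Here
$F_\nu(x,u;\cdot)$ is a linear combination of the minors of $A$. We write
$F_\nu\geq0$ if it is nonnegative at all positive definite $A$.

\begin{theorem}[Monotone Hadwiger Theorem]\label{thm:hadwiger}\leavevmode
\begin{enumerate}
\item The restrictions to bodies of the monotone $\Gamma$-invariant
valuations span a finite-dimensional space if and only if $G$ is transitive
on $SM$.
\item If $G$ is transitive on $SM$, these restrictions are precisely those of
the $G$-invariant smooth valuations $\nu$ with $F_\nu\geq0$. If $M$ has
constant curvature, the representation holds on all of $\K(M)$.
\end{enumerate}
\end{theorem}

Part (ii) covers every rank one symmetric space, as well as $\Sph^6$ under
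$\mathrm G_2$ and $\Sph^7$ under $\mathrm{Spin}(7)$. It also leads to the
exact range of groups for which the classifications of \cite{Fu} are valid.

\begin{corollary}\label{cor:real}
Let $M=\Sph^n$ or $\Hyp^n$. The monotone $\Gamma$-invariant valuations on
$\K(M)$ are precisely the sums of a real multiple of $\chi$ and a nonnegative
combination of the quermassintegrals if and only if $G$ contains the identity
component of $\Isom(M)$. In that case, for $M=\Sph^n$, the classification
\cite[Theorem~1.1(ii)]{Fu} on all closed spherical convex sets also holds
with $\Gamma$ in place of $\SO(n+1)$.
\end{corollary}

Now let $M$ be the complex projective or complex hyperbolic space of complex
dimension $m\geq2$ and holomorphic sectional curvature $4\lambda$. The
$1$-forms $\beta,\gamma$ and the $2$-forms $\theta_0,\theta_1,\theta_2$ on
$SM$ are defined in Section~\ref{sec:complex}. By Bernig, J.~Fu, and Solanes
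\cite[Section~3]{BFS}, each smooth valuation invariant under the holomorphic
isometries has a unique expression
\begin{equation}\label{eq:hermitian}
 \nu(K)=t\vol(K)+\int_{N(K)}(\beta\wedge\sR+\gamma\wedge\sS).
\end{equation}
Here $N(K)$ is the normal cycle, $t\in\R$, and
$\sR(\theta_0,\theta_1,\theta_2)$ and $\sS(\theta_0,\theta_2)$ are real
homogeneous polynomials of degree $m-1$. With
$\partial_j=\partial/\partial\theta_j$, set
\begin{equation}\label{eq:PQ}
\begin{gathered}
 \tau=\theta_0-\lambda\theta_2,\qquad \sD=\partial_2-\lambda\partial_0,\qquad
 \sL=\theta_1\sD+2\tau\partial_1,\\
 \sZ=(\partial_0\partial_2-\partial_1^2)(\theta_1\sR+2\tau\sS)
      +\sD\sS-\partial_1\sR,\\
 \sP=\frac{t\,\theta_2^{m-1}}{(m-1)!}+\sL\sR-4\lambda\sS+2\tau\sZ,\qquad
 \sQ=\sR+\sL\sS-\theta_1\sZ .
\end{gathered}
\end{equation}

\begin{theorem}[Monotone Hermitian Hadwiger Theorem]\label{thm:complex}
Let $G$ be the group of holomorphic isometries of this space $M$. On bodies,
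the monotone $\Gamma$-invariant valuations are precisely the valuations
\eqref{eq:hermitian} for which all coefficients of $\sP$ and $\sQ$ are
nonnegative.
\end{theorem}

This is a system of $m(m+1)$ linear inequalities in $\binom{m+2}2$ variables.
For the quaternionic and octonionic spaces and the two exceptional spheres,
we do not reduce the condition $F_\nu\geq0$ to such a list.

We prove continuity first, by fitting many congruent copies of an increment
$L\setminus K$ into one increasing chain of convex sets. Transitivity on $SM$
then yields a local estimate, from which we construct the first variation.
Several later ingredients come from earlier work. The positivity criterion
and the case $\lambda=0$ of Theorem~\ref{thm:complex} are due to Bernig and
J.~Fu \cite{BernigFu}. The variation formula behind \eqref{eq:PQ} is due to
Abardia, Gallego, and Solanes \cite{AGS}; we rederive it in our notation.
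The oscillation argument that produces minors comes from the theory of null
Lagrangians \cite{BCO}. For a related classification of Monge--Amp\`ere
operators, see \cite{KnoerrMA}.

\section{Preliminaries}\label{sec:prelim}

We write $d=n-1$. For convex sets in Riemannian manifolds, see
\cite[Section~1]{CheegerGromoll}. The constants $c,C>0$ may change from line
to line.

\subsection{Convex sets and distance functions}

For $R<r_M$ and $\rho>0$, let $\K(R,\rho)$ be the family of bodies that lie
in a closed ball of radius $R$ and contain a ball of radius $\rho$. A unit
vector $u$ at $p\in\partial K$ is an \emph{outer normal} if
$\langle\exp_p^{-1}x,u\rangle\leq0$ for all $x\in K$. The signed distance
function is $s_K=\dist(\cdot,K)-\dist(\cdot,M\setminus K)$, with positive and
negative parts $s_K^\pm\geq0$.

\begin{lemma}\label{lem:distance}
There are $\delta_1,c_0,C>0$, depending on $M,R,\rho$, with the following
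properties. Let $K,L\in\K(M)$ be nonempty, each in a ball of radius $R$.
\begin{enumerate}
\item At each point where $|s_K|\leq\delta_1$, the function $s_K$ is touched
from below by a smooth function whose Hessian there is at least
$-\kappa_+s_K^+-\kappa_-s_K^--Cs_K^2$.
\item If $K\supseteq B(o,\rho)$ and $V=\nabla\dist(o,\cdot)$, then
$ds_K(V)\geq c_0$ almost everywhere on $\{|s_K|\leq\delta_1\}$.
\item If $K\subseteq\{s_L\leq\eps\}$ with $0<\eps\leq\delta_1/2$, then
$\{s_K<-\eps\}\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the point in (i) as $x=\exp_p(s_K(x)u)$, where $p$ is a nearest
boundary point and $u$ is an outer normal. Near $p$, the set $K$ lies on one
side of $H=\exp_p(u^\perp)$. On a ball of uniform radius about $p$, the
signed distance $s_H$ is therefore smooth and satisfies $s_H\leq s_K$, with
equality at $x$. The shape operator of $H$ vanishes at $p$. The shape
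operators of the parallel hypersurfaces satisfy the Riccati equation
\begin{equation}\label{eq:riccati}
 A'=-A^2-\mathcal R_u,
\end{equation}
where $\langle\mathcal R_ue,e\rangle=\sec(u,e)$ for unit $e\perp u$. Hence
$A=-s\mathcal R_u+O(s^2)$ at signed distance $s$, which proves (i).

For (ii), $\exp_p^{-1}K$ contains a ball of radius $c\rho$ about
$\exp_p^{-1}o$. Thus $\langle V(p),u\rangle\geq c\rho/(2R)$. If $s_K$ is
differentiable at $x$, its gradient is $\nabla s_H$, the parallel transport
of $u$. It remains to take $\delta_1$ small.

For (iii), suppose that $s_K(x)<-\eps$ and $x\notin L$. Moving $x$ a distance
$\eps$ further along its normal geodesic from $L$ gives a point $x'\in K$.
The supporting hypersurface of $L$ shows that $s_L(x')>\eps$, a contradiction.
\end{proof}

\subsection{Approximation by ovals}

An \emph{oval} is a body with smooth boundary and positive definite shape
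operator. A connected smooth compact domain in a proper ball with positive
definite shape operator is an oval. Indeed, no geodesic segment in it can
touch the boundary between its endpoints. So the set of pairs of interior
points joined within the interior is both open and closed.

We use the smoothing theorem of Greene and Wu \cite[Section~2]{GreeneWu} in
the following form. Let $f,h$ be continuous on an open set, and suppose that
$f$ is touched from below at each $x$ by a smooth function with Hessian at
least $h(x)$ there. Then, on any compact subset and for any $\eps>0$, $f$ is a
uniform limit of smooth functions with Hessian at least $h-\eps$. For related
approximations of convex sets, see \cite{Bangert}.

Let $K\subseteq\overline B(q,R)$, fix $R'\in(R,r_M)$, and work in
$\overline B(q,R')$. Choose $\kappa>\kappa_+$ with $\sqrt\kappa R'<\pi/2$, and
put
\[
 w_+=\cos(\sqrt\kappa\dist(q,\cdot)),\qquad w_-=\exp(\Lambda\dist(q,\cdot)^2).
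\]
By Hessian comparison, for large $\Lambda$,
\begin{equation}\label{eq:weights}
 -\Hess w_+\geq\kappa w_+,\qquad \Hess w_-\geq(\kappa_-+1)w_-.
\end{equation}

\begin{lemma}\label{lem:ovals}
There is $\delta_0>0$, depending on $M,R,R',\rho$, such that the following
hold.
\begin{enumerate}
\item Let $K\in\K(R,\rho)$, and let $(a,b)$ range over a compact subset of
$\{a,b\geq0,\ 0<a+b\leq\delta_0\}$. There are smooth functions $\tilde s$,
arbitrarily uniformly close to $s_K$, such that each
$f=\tilde s+aw_--bw_+$ satisfies $\Hess f>0$ and $df(V)\geq c_0/2$ on
$\{f=0\}$. The sets $\{f\leq0\}$ are ovals.
\item For every nonempty $K\in\K(M)$ in $\overline B(q,R)$ and
$0<b\leq\delta_0$, the set $K^b\coloneqq\{s_K\leq bw_+\}$ is a body.
\end{enumerate}
\end{lemma}

\begin{proof}
On the zero set of $s_K+aw_--bw_+$ we have $s_K^+\leq bw_+$ and
$s_K^-\leq aw_-$. By Lemma~\ref{lem:distance}(i) and \eqref{eq:weights}, this
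function has lower support functions there with Hessian at least
\[
 aw_-+(\kappa-\kappa_+)bw_+-C(a+b)^2\geq c(a+b).
\]
Smoothing $s_K$ gives $\Hess f>0$ on $\{f=0\}$. We may also assume
$\Hess\tilde s\geq-1$ near $\partial K$. Following the geodesic toward $o$ for
a small length $l$ and using Lemma~\ref{lem:distance}(ii), we get
\[
 d\tilde s(V)\geq c_0-l/2-2\|\tilde s-s_K\|_\infty/l .
\]
This yields the bound on $df(V)$. Consequently $\{f\leq0\}$ is star-shaped
about $o$, hence connected, and it is an oval.

For (ii), the set $\{s_K<bw_+\}$ is connected, since it contains a shortest
geodesic from each of its points to $K$. The support functions above prevent
geodesics from touching its boundary from inside. It is therefore convex, and
its closure is $K^b$.
\end{proof}

\begin{lemma}\label{lem:infinitesimal}
Let $\nu$ be a continuous function on bodies that is nondecreasing along
every smooth increasing family of ovals. Then $\nu$ is monotone on bodies. If
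$\nu$ is continuous on all nonempty members of $\K(M)$, it is monotone on all
of them.
\end{lemma}

\begin{proof}
We first show that $\nu(E)\leq\nu(E^b\cap L)$ for bodies $E\subseteq L$ and
small $b>0$. By Lemma~\ref{lem:ovals}, the functions $\tilde s_E-tw_+$, for
$\eps\leq t\leq b$, and $\tilde s_L-\eps w_+$ define ovals. We use one field
$V$ for both. Take a smooth maximum of the two functions that is convex,
nondecreasing in each argument, and equal to the maximum outside a thin
neighborhood of the diagonal. On its zero set it has positive Hessian and
positive $V$-derivative. It thus defines a smooth increasing family of ovals.
As the smoothing parameters and then $\eps$ tend to zero, the ends of this
family tend to $E$ and $E^b\cap L$. This proves the inequality.

Now let $K\subseteq L$ be bodies. By compactness, there is a body $E$ of
largest volume with $K\subseteq E\subseteq L$ and $\nu(E)\geq\nu(K)$. If
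$E\neq L$, then $E^b\cap L$ has the same properties and larger volume. Hence
$E=L$. For the last assertion, compare $K^b\subseteq L^b$ and let $b\to0$.
\end{proof}

Any two bodies are linked by a chain of nested pairs. Applying the lemma to
$\pm\nu$ shows that a continuous function on bodies which is constant along
smooth families of ovals is constant.

\subsection{Valuations and first variation}\label{sec:smooth}

The valuation identity enters the regularity arguments through the following
locality property.

\begin{lemma}\label{lem:shell}
Let $\mu$ be a valuation. If $K,L,K',L'\in\K(M)$ satisfy
$K\setminus L=K'\setminus L'$ and $L\setminus K=L'\setminus K'$, then
$\mu(K)-\mu(L)=\mu(K')-\mu(L')$.
\end{lemma}

\begin{proof}
Comparing with $K\cap L$ and $K'\cap L'$, we may assume $L\subseteq K$ and
$L'\subseteq K'$. The sets $K\cap K'$ and $L$ then have union $K$ and
intersection $L\cap L'$. So $\mu(K)-\mu(L)=\mu(K\cap K')-\mu(L\cap L')$, and
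the right side is symmetric in the two pairs.
\end{proof}

Let $\pi:SM\to M$ be the projection and $\alpha=\langle u,d\pi(\cdot)\rangle$
the contact form. The connection identifies $\ker\alpha$ at $(x,u)$ with
$u^\perp\oplus u^\perp$. For an oval $K$, the manifold $N(K)$ of outer normals
is oriented like $\partial K$, and its tangent spaces are the graphs of the
shape operators. Forms that are to be integrated are twisted by the
orientation bundle of $M$. This can be ignored if $M$ is oriented and $G$
preserves the orientation.

In normal coordinates on a proper ball, the reach of convex sets is bounded
below, by Federer's criterion \cite[Theorem~4.18]{Federer}. They therefore
have normal cycles $N(K)$, which are additive and continuous with respect to
$d_H$ \cite{RatajZahle}. For a smooth $d$-form $\omega$ on $SM$ and a smooth
$n$-form $\vartheta$ on $M$, the \emph{smooth valuation}
\[
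 \nu(K)=\int_{N(K)}\omega+\int_K\vartheta
\]
is thus a continuous valuation on $\K(M)$. After adding a multiple of $\alpha$
to $\omega$, which does not change $\nu$, we have
$d\omega+\pi^*\vartheta=\alpha\wedge\eta$ for some $\eta$
\cite{Rumin,BernigBrocker}. For a smooth family of ovals with normal velocity
$v$, Stokes' theorem gives
\begin{equation}\label{eq:variation}
 \frac d{dt}\nu(K_t)=\int_{N(K_t)}v\,\eta=\int_{\partial K_t}v\,F_\nu(x,u;A).
\end{equation}
Here $F_\nu(x,u;A)$ is the value of $\eta$ on
$(e_1,Ae_1),\ldots,(e_d,Ae_d)$, for a positively oriented orthonormal basis of
$u^\perp$. By Lemma~\ref{lem:infinitesimal}, $\nu$ is monotone if and only if
$F_\nu\geq0$.

Taking the $e_i$ to be eigenvectors shows that $F_\nu$ is multiaffine in the
eigenvalues of $A$. Its coefficients are the values of $\eta$ on the
\emph{split planes} $E\oplus(E^\perp\cap u^\perp)$, with $E\subseteq u^\perp$.
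Hence $F_\nu\geq0$ if and only if $\eta$ is nonnegative on all split planes
\cite{BernigFu}.

\section{Automatic continuity}\label{sec:continuity}

\subsection{Transitive groups}

In this subsection $G$ is transitive on $M$, and $\mu$ is a monotone
$\Gamma$-invariant valuation. Every $\Gamma$-orbit is dense. Every unit
tangent vector is the value of a Killing field in the Lie algebra
$\mathfrak g$ of $G$. By homogeneity, the derivatives of this field near the
given point can be bounded uniformly. Constants may depend on $\mu$.

\begin{lemma}\label{lem:packing}
Given $R,\rho$, there are $r_1,C>0$ with the following property. If
$K\subseteq L$ belong to $\K(R,\rho)$, $L\subseteq\{s_K\leq\eps\}$, and
$L\setminus K\subseteq B(x,r_1)$ for some $x\in\partial K$, then
$\mu(L)-\mu(K)\leq C\eps$.
\end{lemma}

\begin{proof}
Let $V$ be as in Lemma~\ref{lem:distance}(ii). Choose $\xi\in\mathfrak g$ with
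$\xi(x)=V(x)$, and let $\Phi_t$ be its flow. For uniformly small $r_1$, we
have $|\xi|\leq2$ and $ds_K(\xi)\geq c_0/2$ almost everywhere on $B(x,6r_1)$.
By Fubini's theorem and continuity, $s_K$ increases at rate at least $c_0/2$
along every flow line in that ball.

Put $Q=\overline B(x,3r_1)$ and $t_k=6k\eps/c_0$, for those $k\geq0$ with
$t_k\leq r_1/2$. Their number is $N\geq c_0r_1/(12\eps)$. For $y\in Q$,
\[
 s_K(\Phi_{-t_{k+1}}y)\leq s_K(\Phi_{-t_k}y)-3\eps .
\]
Take $g_0=\mathrm{id}$, and choose $g_k\in\Gamma$ so close to $\Phi_{t_k}$ that
\[
 s_K(g_{k+1}^{-1}y)\leq s_K(g_k^{-1}y)-\eps\quad(y\in Q),\qquad
 g_k(L\setminus K)\subseteq Q .
\]
We obtain the chain
\[
 K\cap Q\subseteq L\cap Q\subseteq g_1K\cap Q\subseteq g_1L\cap Q
 \subseteq\cdots\subseteq g_{N-1}L\cap Q\subseteq Q .
\]
By Lemma~\ref{lem:shell} and invariance, $\mu$ increases by $\mu(L)-\mu(K)$
from $g_kK\cap Q$ to $g_kL\cap Q$. The other increments are nonnegative. Fix
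$p\in M$. The body $K\cap Q$ contains a point of $\Gamma p$, and $Q$ lies in a
$\Gamma$-translate of $\overline B(p,4r_1)$. Hence
\[
 N\bigl(\mu(L)-\mu(K)\bigr)\leq\mu(Q)-\mu(K\cap Q)
 \leq\mu(\overline B(p,4r_1))-\mu(\{p\}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lipschitz}
The valuation $\mu$ is Lipschitz on each $\K(R,\rho)$. In particular, it is
$G$-invariant on bodies.
\end{proposition}

\begin{proof}
We first consider a smooth increasing family of ovals $K_t\in\K(R,\rho)$,
$0\leq t\leq1$, with normal velocity at most $v$. Take a smooth partition of
unity $\chi_1,\ldots,\chi_J$ on $K_1$ with supports of diameter less than
$r_1/2$. The number $J$ can be bounded in terms of $R$ and $r_1$. For small
$h$, uniformly in $t$, the boundary of $K_{t+h}$ is the normal graph over
$\partial K_t$ of a $C^2$-small function $\varphi$ with
$0\leq\varphi\leq2vh$. The graphs of $(\chi_1+\cdots+\chi_i)\varphi$ bound an
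increasing sequence of ovals from $K_t$ to $K_{t+h}$. Lemma~\ref{lem:packing}
applies to each step with $\eps=2vh$. Summing, we find
\begin{equation}\label{eq:speed}
 \mu(K_1)-\mu(K_0)\leq Cv,
\end{equation}
where $C$ does not depend on the curvatures of the family.

Now let $K,L\in\K(R,\rho)$ with $\eps=d_H(K,L)>0$ small. Apply
Lemma~\ref{lem:ovals}(i) to $K$ with $(a,b)=C_1\eps(1-t,t)$. This gives a
smooth increasing family of ovals in $\K(R',\rho/2)$ with normal velocity at
most $C\eps$. For a suitable constant $C_1$, we have
$K_0\subseteq\{s_K<-\eps\}$ and $K_1\supseteq\{s_K\leq\eps\}$. By
Lemma~\ref{lem:distance}(iii), both $K$ and $L$ lie between $K_0$ and $K_1$.
Thus \eqref{eq:speed} gives $|\mu(K)-\mu(L)|\leq C\eps$. Larger distances are
covered by the bounds $\mu(\{p\})\leq\mu\leq\mu(\overline B(p,R'))$ on
$\K(R,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}\textup{(i)}]
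The first assertion is Proposition~\ref{prop:lipschitz}. In constant
curvature, use a chart in which geodesics are straight lines. For every
nonempty convex $K$ and every short vector $e$,
\[
 \mu(K)=\mu(K+[0,e])+\mu(K+[-e,0])-\mu(K+[-e,e]).
\]
Iterating this in $n$ independent directions expresses $\mu(K)$ as a signed
sum of the values $\mu(K+P)$, for $3^n$ fixed small full-dimensional boxes
$P$. Each of these is locally Lipschitz in $K$.

Finally, let $\mu$ be defined on all closed spherical convex sets, that is, on
the intersections of $\Sph^n$ with closed convex cones. The empty set is
isolated. We prove continuity at $K$ by induction on the dimension of the
largest linear subspace in its cone. Dimension zero has been treated.
Otherwise $K$ contains antipodal points $\pm p$. Let $H=p^\perp$, with closed
halfspaces $H^\pm$, and let $K_i\to K$. The $K_i$ contain points tending to
$p$ and to $-p$. Adding small nonnegative multiples of these points shows that
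the cones over $K_i\cap H^\pm$ and $K_i\cap H$ converge to those over
$K\cap H^\pm$ and $K\cap H$. The induction hypothesis applies to the three
limits, and
\[
 \mu(K_i)=\mu(K_i\cap H^+)+\mu(K_i\cap H^-)-\mu(K_i\cap H)\longrightarrow\mu(K).
 \qedhere
\]
\end{proof}

\subsection{Intransitive groups}

Let $G$ be any closed subgroup of $\Isom(M)$. It acts properly. For nonempty
$E\in\K(M)$, define
\begin{equation}\label{eq:hitting}
 \mu_E(K)\coloneqq\int_G\chi(K\cap gE)\,dg,
\end{equation}
using a left Haar measure. Convex sets are connected, so each integrand is a
monotone valuation. Hence $\mu_E$ is a finite monotone $G$-invariant
valuation.

\begin{proof}[Proof of Theorem~\ref{thm:continuity}\textup{(ii)}]
We first find an invariant hypersurface with nondegenerate shape operator. An
orbit $O$ of $G$ is a closed submanifold of positive codimension. For small
$r>0$, the level sets $\{\dist(\cdot,O)=r\}$ are smooth and $G$-invariant.
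Along a normal geodesic, their shape operators $A(r)$ satisfy
\eqref{eq:riccati}. Suppose that all of them are singular. On an interval
where the rank is constant, there is then a smooth unit field $e$ with $Ae=0$,
and
\[
 0=\langle Ae,e\rangle'=\langle A'e,e\rangle=-\sec(u,e)\neq0 .
\]
This is impossible. So for some $r$, the function $z=\dist(\cdot,O)-r$ has a
zero set $\Sigma$ whose shape operator $A$ is nondegenerate at a point $x$.

Complete $z$ to coordinates $(y_+,y_-,z)$ centered at $x$, so that the
$y_\pm$-directions at $x$ span the positive and negative subspaces of $A$. One
of these may be zero. For large $\Lambda$, the functions $z+\Lambda|y_-|^2$
and $-z+\Lambda|y_+|^2$ have positive definite Hessians on $T_x\Sigma$. On a
small closed ball about $x$, the inequalities
\[
 K:\ z\leq-\Lambda|y_-|^2,\qquad E:\ z\geq\Lambda|y_+|^2
\]
therefore define bodies. Near $x$, the sets $K\cap\Sigma$ and $E\cap\Sigma$
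are submanifolds of $\Sigma$ of complementary dimensions, and they meet
transversally.

Since $G$ preserves $\Sigma$, it follows that $K\cap gE\neq\varnothing$ for
all $g$ in a neighborhood $U$ of the identity in $G$. On the other hand,
$gE\subseteq\{z\geq0\}$ and $\inte K\subseteq\{z<0\}$. Thus
\[
 \mu_E(K)-\mu_E(L)\geq\int_Udg>0
 \qquad\text{for every body }L\subseteq\inte K .
\]
Such bodies approximate $K$, by Lemma~\ref{lem:ovals}(i) with $b=0$.
\end{proof}

We now justify the restriction to bodies. Let $M$ be a complex projective or
complex hyperbolic space of complex dimension at least two. Put $\mu(K)=1$ for
bodies and $\mu(K)=0$ otherwise. If two bodies have convex union, their
intersection is a body. Otherwise it would separate the interior of the union
and contain a piece of a totally geodesic real hypersurface, and $M$ has no
such piece. If $K$ is a body, $L$ is not, and $K\cup L$ is convex, then
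$L\subseteq K$. So $\mu$ is a monotone isometry-invariant valuation, and it is
discontinuous at points.

\section{The first variation of a monotone valuation}\label{sec:first}

In this section $G$ is transitive on $SM$, and $\mu$ is a monotone
$\Gamma$-invariant valuation. A family of ovals is \emph{uniform} if it lies
in some $\K(R,\rho)$ and its principal curvatures lie in a compact subset of
$(0,\infty)$. Constants may depend on the family.

For $x\in\partial K$, \emph{adapted coordinates} are normal coordinates
$(y,z)\in\R^d\times\R$ at $x$ with outer normal $-\partial_z$. In a uniform
family, Lemma~\ref{lem:distance}(ii) and the curvature bound show that $K$ is
an epigraph $\{z\geq f(y)\}$ on a neighborhood of uniform size. Here
$f(0)=0$, $\nabla f(0)=0$, and $D^2f$ is uniformly bounded. For any graph of
height and slope $O(r)$ over $\{|y|\leq3r\}$, with bounded Hessian, the shape
operator differs from the Hessian by $O(r)$.

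\subsection{A local estimate and the density}

\begin{lemma}\label{lem:local}
Let $K,L$ belong to a uniform family and coincide outside $B(x,r)$, where
$x\in\partial K$ and $r$ is sufficiently small. Then
\[
 |\mu(K)-\mu(L)|\leq Cr^d\,d_H(K,L).
\]
\end{lemma}

\begin{proof}
In adapted coordinates, $K$ and $L$ are the epigraphs of functions bounded in
absolute value by $C(|y|^2+r^2)$. Fix a small radius $\rho_1$, independent of
$r$. Let $Q$ be the closed ball of radius $\rho_1$ whose center $q$ lies on
the $z$-axis at height $\rho_1-C_1r^2$. Its lower boundary lies between the
graphs of $-C_1r^2+|y|^2/(4\rho_1)$ and $-C_1r^2+|y|^2/\rho_1$. Choosing first
$\rho_1$ small and then $C_1,C_2$ large, we obtain
\[
 K\triangle L\subseteq\inte Q,\qquad
 Q\setminus(K\cap L)\subseteq B(x,C_2r).
\]

The stabilizer of $q$ in $G$ is transitive on the spheres about $q$. It thus
contains elements $h_1,\ldots,h_N$, with $N\geq cr^{-d}$, such that the balls
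$B(h_ix,2C_2r)$ are disjoint. Put
\[
 K^\sharp=\bigcap_ih_i(K\cap Q),\qquad L^\sharp=\bigcap_ih_i(L\cap Q).
\]
These bodies lie in $\K(\rho_1,\rho_1/2)$. Near $h_ix$ they coincide with
$h_i(K\cap Q)$ and $h_i(L\cap Q)$, and elsewhere they agree. So
$d_H(K^\sharp,L^\sharp)\leq Cd_H(K,L)$. Replacing $K$ by $L$ in one factor at
a time and using Lemma~\ref{lem:shell}, we get
\[
 \mu(K^\sharp)-\mu(L^\sharp)=N\bigl(\mu(K)-\mu(L)\bigr).
\]
Proposition~\ref{prop:lipschitz} completes the proof.
\end{proof}

Fix a free ultrafilter $\mathcal U$ on $\{1/k:k\geq1\}$, and write
$\lim_{\mathcal U}$ for limits along it.

\begin{lemma}\label{lem:density}
To each oval $K$ one can assign a nonnegative $D_K\in L^\infty(\partial K)$
with the following properties.
\begin{enumerate}
\item The functions $D_K$ are bounded on uniform families and are
$G$-equivariant. If two ovals coincide in an open set, their densities agree
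almost everywhere there.
\item For a smooth family of ovals with normal velocity $v$, the function
$\mu(K_t)$ is locally Lipschitz, and its derivative equals
$\int_{\partial K_t}vD_{K_t}$ for almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove an $L^1$ estimate. Let $K_\eps,L_\eps$ be smooth families with
$K_0=L_0=K$ and initial normal velocities $\varphi,\psi$. Write them as normal
graphs over $\partial K$. Pass from one to the other with a partition of unity
subordinate to balls $B_i$ of radius $r$ and bounded overlap. For fixed $r$
and small $\eps$, Lemma~\ref{lem:local} applies to each step, with a constant
independent of $r$. The total change is at most
$C|\eps|\sum_ir^d\sup_{B_i}|\varphi-\psi|+O(\eps^2)$. Letting $\eps\to0$ and
then $r\to0$ gives
\begin{equation}\label{eq:L1}
 \limsup_{\eps\to0}\frac{|\mu(K_\eps)-\mu(L_\eps)|}{|\eps|}
 \leq C\int_{\partial K}|\varphi-\psi| .
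\end{equation}
Hence $\ell(\varphi)\coloneqq\lim_{\mathcal U}(\mu(K_\eps)-\mu(K))/\eps$ is a
well-defined functional on $C^\infty(\partial K)$, and it is Lipschitz for the
$L^1$ norm.

To prove additivity, take finitely many disjoint compact sets
$Z_i\subseteq M$. Let $X$ be a vector field that agrees near $Z_i$ with some
$\xi_i\in\mathfrak g$. Let $Y=\sum_iY_i$, with $Y_i$ supported in $Z_i$.
Denote their flows by $\Phi$ and $\Psi$. For small $\eps$, the map
$\Phi_\eps$ agrees on each $Z_i$ with an element of $G$. Adding the $Y_i$ one
at a time and using Lemma~\ref{lem:shell}, we obtain
\[
 \mu(\Phi_\eps\Psi_\eps K)-\mu(\Phi_\eps K)=\mu(\Psi_\eps K)-\mu(K).
\]
Thus $\ell(\varphi+\psi)=\ell(\varphi)+\ell(\psi)$ for
$\varphi=\langle X,u\rangle$ and $\psi=\langle Y,u\rangle$. Such pairs are
dense in $L^1\times L^1$. To see this, take small $Z_i$ whose interiors cover
most of $\partial K$, and prescribe $\langle\xi_i,u\rangle$ at one point of
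each.

It follows that $\ell$ is linear, so $\ell(\varphi)=\int\varphi D_K$ with
$|D_K|\leq C$. Monotonicity gives $D_K\geq0$. Equivariance follows from the
definition, and locality follows from Lemma~\ref{lem:shell}. Finally,
$\mu(K_t)$ is locally Lipschitz by Proposition~\ref{prop:lipschitz}. Wherever
it is differentiable, its derivative is the limit along $\mathcal U$.
\end{proof}

\subsection{Dependence on the shape operator}

In given adapted coordinates, let $[D_L]_r$ be the mean of $D_L$ over the part
of $\partial L$ near the origin where $|y|\leq r$.

\begin{lemma}\label{lem:compare}
For every uniform family and every $\eps>0$, there is $\delta>0$ with the
following property. Let $K,L$ belong to the family, and let $0<r<\delta$.
Suppose that, in coordinates adapted to $K$, they are the epigraphs of $f$ and
$g$ over $\{|y|\leq3r\}$, where $|f-g|\leq\delta r^2$ and
$|\nabla(f-g)|\leq\delta r$. Then $|[D_K]_r-[D_L]_r|\leq\eps$.
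\end{lemma}

\begin{proof}
Let $\chi_0$ be a cutoff equal to $1$ on the unit ball and supported in the
ball of radius $2$. The Hessian of $f+\chi_0(y/r)(g-f)$ is a convex
combination of $D^2f$ and $D^2g$, up to $O(\delta)$. Inserting its graph in
$\partial K$ thus gives an oval in a slightly larger uniform family. By
locality, we may assume that $L$ is this oval.

Fix a small $\theta>0$. Choose $\xi\in\mathfrak g$ equal to $-\partial_z$ at
the origin. Multiply it by a cutoff, scaled to $r$, that equals $1$ on
$\{|y|\leq(1-\theta)r,\ |z|\leq r\}$ and is supported in
$\{|y|<r,\ |z|<2r\}$. Let $\Phi_t$ be the resulting flow, and let $T=c_\theta
r^2$. If $c_\theta>0$ is small enough, then $\Phi_t$ is $C^2$-close to the
identity for $0\leq t\leq T$. The ovals $\Phi_tK$ and $\Phi_tL$ then lie in a
uniform family that does not depend on $\theta$.

For small $r$, the map $\Phi_t$ agrees with an element of $G$ near the part of
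either boundary where $|y|\leq(1-2\theta)r$. The normal velocity there is
$1+O(r)$. The remaining moving part has area $O(\theta r^d)$. With $b_d$ the
volume of the unit $d$-ball, Lemma~\ref{lem:density} gives
\[
 \mu(\Phi_TK)-\mu(K)=Tb_dr^d\bigl([D_K]_r+O(\theta+r)\bigr),
\]
and the same formula holds for $L$. By Lemma~\ref{lem:local}, the difference
of the two left sides is
\[
 \bigl(\mu(\Phi_TK)-\mu(\Phi_TL)\bigr)-\bigl(\mu(K)-\mu(L)\bigr)
 =O(\delta r^{d+2}).
\]
Therefore $|[D_K]_r-[D_L]_r|\leq C(\theta+r+\delta/c_\theta)$. Choose first
$\theta$ and then $\delta$.
\end{proof}

\begin{proposition}\label{prop:F}
There is a continuous nonnegative $G$-invariant function $F(x,u;A)$, defined
for positive definite $A$ on $u^\perp$, such that every smooth family of ovals
satisfies
\begin{equation}\label{eq:muvariation}
 \frac d{dt}\mu(K_t)=\int_{\partial K_t}v\,F(x,u;A).
\end{equation}
Moreover, $F(x,u;\cdot)$ is affine along every segment of direction
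$e\otimes e$, for $e\in u^\perp$.
\end{proposition}

\begin{proof}
Every triple $(x,u,A)$ is realized by an oval $K$. One may take the ellipsoid
$\langle Ay,y\rangle+\Lambda z^2\leq2z$ in normal coordinates, with $\Lambda$
large. These ellipsoids form a uniform family when $A$ ranges over a compact
set. Define
\[
 F(x,u;A)\coloneqq\lim_{\mathcal U}[D_K]_r .
\]
By Lemma~\ref{lem:compare}, this is independent of $K$ and continuous in $A$.
It is $G$-invariant, and therefore jointly continuous by transitivity on $SM$.
The Lebesgue differentiation theorem gives $D_K=F(x,u;A)$ almost everywhere.
Lemma~\ref{lem:density}(ii) and the continuity of $F$ now prove
\eqref{eq:muvariation}.

For the last assertion, suppose that $A\pm e\otimes e$ are positive definite.
Let $w$ be a smooth $1$-periodic function with $|w''|\leq1$. Replace the local
graph $f$ of $K$ by
\[
 g(y)=f(y)+r^4\chi_0(y/r)\,w\bigl(\langle e,y\rangle/r^2\bigr).
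\]
Then $D^2g=A+\chi_0w''\,e\otimes e+O(r)$ on $\{|y|\leq3r\}$, so the resulting
ovals form a uniform family. Also $g-f=O(r^4)$ and $\nabla(g-f)=O(r^2)$.
Letting $r\to0$ in Lemma~\ref{lem:compare} gives
\[
 F(x,u;A)=\int_0^1F\bigl(x,u;A+w''(s)\,e\otimes e\bigr)\,ds .
\]
Now let $w''$ approach the function equal to $1$ and $-1$ on the two halves of
a period. This shows that $F$ is midpoint affine in the direction
$e\otimes e$. Being continuous, it is affine in that direction.
\end{proof}

\section{Classification on isotropic spaces}\label{sec:isotropic}

We first turn $F$ into a closed differential form.

\begin{lemma}\label{lem:minors}
A function on the positive definite $d\times d$ matrices that is affine along
all segments of direction $e\otimes e$ is a linear combination of minors,
including the constant $1$.
\end{lemma}

\begin{proof}
The symmetric matrices have a basis of elements $e\otimes e$. In the
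corresponding coordinates the function is locally separately affine, so it is
a polynomial. Each homogeneous part $F_k$ is again affine in these
directions. Hence
\[
 F_k\Bigl(\sum_{i=1}^kt_ie_i\otimes e_i\Bigr)=t_1\cdots t_k\,p(e_1,\ldots,e_k)
\]
for a polynomial $p$. Regard $\boldsymbol e=(e_1,\ldots,e_k)$ as a
$d\times k$ matrix. Then $p(\boldsymbol eg)=(\det g)^2p(\boldsymbol e)$ for
orthogonal and for diagonal $g$, and so for all $g\in\mathrm{GL}(k)$. By the
first fundamental theorem for $\mathrm{SL}(k)$, $p$ is a quadratic form in the
Pl\"ucker coordinates of $\boldsymbol e$. A product of two such coordinates is
a $k\times k$ minor of $\boldsymbol e\boldsymbol e^{\mathsf T}$. After
subtracting a combination of minors, we may thus assume $p=0$. Multiaffine
expansion then gives $F_k(\sum_{i=1}^dt_ie_i\otimes e_i)=0$ for all $t_i,e_i$,
so $F_k=0$.
\end{proof}

We use the Lefschetz decomposition on the symplectic space
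$(\ker\alpha,d\alpha)$ of dimension $2d$. Multiplication by $d\alpha$ is a
bijection from $(d-1)$-forms to $(d+1)$-forms. A $k$-form is \emph{primitive}
if $(d\alpha)^{d-k+1}$ annihilates it. Every $d$-form is primitive modulo
$d\alpha$. A primitive form that vanishes on a nonempty open set of Lagrangian
subspaces is zero.

Each minor of $A$ is the value of a $d$-form on the graph of $A$. So the
function $F$ of Proposition~\ref{prop:F} is given by a unique primitive
$d$-form $\eta$ on $\ker\alpha$. The $n$-form $\Omega=\alpha\wedge\eta$ is
$G$-invariant, hence smooth, and it satisfies
$\alpha\wedge\Omega=d\alpha\wedge\Omega=0$.

\begin{lemma}\label{lem:closed}
The form $\Omega$ is closed.
\end{lemma}

\begin{proof}
Take local coordinates $(y,z,p)$ on $SM$ in which the normal cycle of an
epigraph $\{z\geq f\}$ is given by $z=f(y)$ and $p=\nabla f(y)$. Then $\alpha$
is a positive multiple of $\alpha_0=p\cdot dy-dz$. Differentiating
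$\alpha_0\wedge\Omega=0$ and $d\alpha_0\wedge\Omega=0$ gives
$\alpha_0\wedge d\Omega=d\alpha_0\wedge d\Omega=0$. Consequently
\[
 d\Omega=\alpha_0\wedge d\alpha_0\wedge\zeta
\]
for a $(d-1)$-form $\zeta$ that is primitive on $\ker\alpha$.

Deform the local graph of an oval $K$ to $f+s\varphi+t\psi$, where
$\varphi,\psi$ have small supports. By \eqref{eq:muvariation}, integrating the
pullback of $\Omega$ over $y$ gives the differential of $\mu$ as a function of
$(s,t)$. This $1$-form is closed. By Stokes' theorem,
\[
 \int_{N(K)}i_{Y_\psi}i_{Y_\varphi}d\Omega=0,\qquad\text{where }
 Y_\varphi=\varphi\,\partial_z+\nabla\varphi\cdot\partial_p .
\]
We have $\alpha_0(Y_\varphi)=-\varphi$ and $i_{Y_\varphi}d\alpha_0=d\varphi$.
Since $\alpha_0$ and $d\alpha_0$ vanish on $N(K)$, it follows that
\[
 \int_{N(K)}(\psi\,d\varphi-\varphi\,d\psi)\wedge\zeta=0 .
\]
Take $\varphi=a(y)\sin\langle e,y\rangle$ and
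$\psi=a(y)\cos\langle e,y\rangle$, with any cutoff $a$ and any $e\in\R^d$. The
integrand becomes $a^2\langle e,dy\rangle\wedge\zeta$. Hence $\zeta$ vanishes
on $N(K)$. The tangent spaces of normal cycles of ovals form an open set of
Lagrangian subspaces at each point, so $\zeta$ vanishes on $\ker\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hadwiger}]
We begin with (ii). The fiber integral $\pi_*\Omega$ is a $G$-invariant
$1$-form on $M$. It vanishes, since $G$ is transitive on $SM$. By the Gysin
sequence, $\Omega=d\omega+\pi^*\vartheta$ for some smooth $\omega,\vartheta$.
Let $\nu$ be the corresponding smooth valuation. By \eqref{eq:variation} and
\eqref{eq:muvariation}, $\mu-\nu$ is constant along smooth families of ovals.
It is continuous on bodies, so it is constant on them, by the remark after
Lemma~\ref{lem:infinitesimal}.

The valuation $\chi$ is smooth, by the Chern--Gauss--Bonnet theorem. Adding a
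multiple of it, we obtain $\mu=\nu$ on bodies, with $F_\nu=F\geq0$. Bodies are
dense by Lemma~\ref{lem:ovals}(ii), so $\nu$ is $G$-invariant. In constant
curvature, Theorem~\ref{thm:continuity}(i) extends the equality to $\K(M)$.
Conversely, a smooth valuation with $F_\nu\geq0$ is monotone by
Lemma~\ref{lem:infinitesimal}. This proves (ii).

For (i), suppose first that $G$ is transitive on $SM$. Then $F$ is determined
by one combination of minors at one point of $SM$, and $F$ determines $\mu$ on
bodies up to a constant. So the span has finite dimension.

If $G$ is not transitive on $M$, it has infinitely many orbits, all closed.
The valuations $\mu_{\{x\}}$ of \eqref{eq:hitting} are measures supported on
these orbits. For distinct orbits they are linearly independent on bodies.

It remains to treat the case in which $G$ is transitive on $M$, but the
stabilizer $H$ of a point $o$ is not transitive on the unit sphere of $T_oM$.
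For Euclidean ovals $K,E\subseteq T_oM$, the sets $K_\eps=\exp_o(\eps K)$ and
$E_\eps=\exp_o(\eps E)$ are ovals when $\eps$ is small. Let $x\mapsto g_x$ be
a smooth local section of $G\to M$, in normal coordinates, with
$g_0=\mathrm{id}$. After rescaling by $1/\eps$, the isometry $g_{\eps x}h$
converges to $y\mapsto x+hy$. With suitably normalized Haar measures,
dominated convergence gives
\[
 \eps^{-n}\mu_{E_\eps}(K_\eps)\longrightarrow
 b(K,E)\coloneqq\int_H\vol(K+(-hE))\,dh .
\]
Assume that the span has finite dimension $N$. Then all determinants
$\det(b(K_i,E_j))$ of order $N+1$ vanish. By continuity this holds for all
nonempty compact convex sets in $T_oM$. So the functions $b(\cdot,E)$ span a
finite-dimensional space.

Let $K$ be a flat disk of unit $d$-volume with unit normal $e$. The
coefficient of $t$ in the polynomial $b(K,tE)$ is the $H$-average of the width
function of $E$, evaluated at $e$. Every smooth even function on the sphere is
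a difference of width functions. Thus the smooth even $H$-invariant functions
form a finite-dimensional space. This is false, because $H$ has infinitely
many orbits on the connected sphere.
\end{proof}

\section{Real and complex classifications}

\subsection{Spheres and hyperbolic spaces}

Let $\sigma_k(A)$ be the $k$th elementary symmetric function of the
eigenvalues of $A$. The first variations of the $n$ nonconstant
quermassintegrals are positive multiples of $\sigma_0,\ldots,\sigma_{n-1}$
\cite{Solanes}.

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Suppose that $G$ contains the identity component. By
Theorem~\ref{thm:hadwiger}(ii), $\mu$ is smooth, and $F_\mu$ is symmetric and
multiaffine in the eigenvalues of $A$. Thus $F_\mu=\sum c_k\sigma_k$, and
$F_\mu\geq0$ if and only if all $c_k\geq0$. This gives the classification on
$\K(M)$. On all closed spherical convex sets,
Theorem~\ref{thm:continuity}(i) turns $\Gamma$-invariance into
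$\SO(n+1)$-invariance, so \cite[Theorem~1.1(ii)]{Fu} applies.

Conversely, suppose that $G$ does not contain the identity component. By
Theorem~\ref{thm:hadwiger}(i), we may assume that $G$ is transitive on $SM$.
The classification of isotropic spaces, recalled in
\cite[Section~1]{SolanesWannerer}, leaves two cases. The identity component of
$G$ is $\mathrm G_2$ acting on $\Sph^6$, or $\mathrm{Spin}(7)$ acting on
$\Sph^7$. Then $G$ preserves, up to sign, the associative $3$-form or the
Cayley $4$-form. Contraction with the position vector gives a nowhere
vanishing $k$-form $\phi$ on the sphere, with $k=2$ or $3$.

On $SM$, multiply $\phi$, applied to the horizontal components, by
$i_u{*\phi}$, applied to the vertical components. This $d$-form defines a
$G$-invariant smooth valuation $\nu$. On a $k$-dimensional convex set, only
the normals over the relative interior contribute, and
\[
 \nu(K)=c\int_K\phi(T_xK)^2,\qquad c\neq0 .
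\]
The form $\phi$ vanishes on some $k$-planes but not on all. Small disks
therefore show that $\nu$ is not $\SO(n+1)$-invariant. For positive definite
$A$, each $j\times j$ minor is at most $\sigma_j(A)$ in absolute value. Adding
to $\nu$ a large multiple of the sum of the quermassintegrals thus gives a
monotone $G$-invariant valuation that is not in the list.
\end{proof}

\subsection{Complex space forms}\label{sec:complex}

Put $N=m-1$. At $(x,u)\in SM$, choose a unitary frame $u,e_1,\ldots,e_N$ and
write
\[
 d\pi=(\alpha+i\beta)u+\sum_j(a_j+ib_j)e_j,\qquad
 \nabla u=i\gamma u+\sum_j(a_j'+ib_j')e_j .
\]
Omitting wedge signs, define
\[
 \theta_2=\sum a_jb_j,\quad \theta_1=\sum(a_jb_j'-b_ja_j'),\quad
 \theta_0=\sum a_j'b_j',\quad \sigma=\sum(a_ja_j'+b_jb_j').
\]
The $\theta_j$ differ from those of \cite{BFS} by multiples of $\alpha$, which
vanish on normal cycles. Cartan's structure equations and the closedness of
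the K\"ahler form $\alpha\beta+\theta_2$ give
\begin{equation}\label{eq:structure}
\begin{aligned}
 d\alpha&=-\beta\gamma-\sigma,& d\beta&=\alpha\gamma+\theta_1,&
 d\gamma&=2\tau-4\lambda\alpha\beta,\\
 d\theta_2&=\beta\sigma+\alpha\theta_1,&
 d\theta_1&=\gamma\sigma+2\alpha\tau,& d\theta_0&=-\lambda\,d\theta_2 .
\end{aligned}
\end{equation}

\begin{lemma}[{cf.\ \cite{AGS}}]\label{lem:AGS}
For the valuation \eqref{eq:hermitian}, formula \eqref{eq:variation} holds
with $\eta=\beta\sP+\gamma\sQ$.
\end{lemma}

\begin{proof}
The volume term contributes the area form $t\beta\theta_2^N/N!$. For
$\omega=\beta\sR+\gamma\sS$, put $\sU=\theta_1\sR+2\tau\sS$. By
\eqref{eq:structure},
\[
 d\omega=\sU+\beta\gamma\sigma(\sD\sS-\partial_1\sR)
 +\alpha\bigl(\beta(\sL\sR-4\lambda\sS)+\gamma(\sR+\sL\sS)\bigr).
\]
To divide $\sU$ by $\sigma^2$, let $\Theta=x\theta_2+y\theta_1+z\theta_0$ and
$s^2=xz-y^2$. Each of $\Theta\pm s\sigma$ is a sum of $N$ two-forms of square
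zero, so $(\Theta\pm s\sigma)^{N+1}=0$. Add these two identities. The powers
$\Theta^{N+1}$ span the homogeneous polynomials of degree $N+1$. Hence
$\sU=-\sigma^2\zeta$, where $\zeta$ is a polynomial in
$\theta_0,\theta_1,\theta_2,\sigma$ with
$2\zeta\equiv(\partial_0\partial_2-\partial_1^2)\sU$ modulo $\sigma$.

Set $\xi=d\alpha\,\zeta+\beta\gamma(2\zeta+\sD\sS-\partial_1\sR)$. Then
$d\alpha\,\xi=-\sU-\beta\gamma\sigma(\sD\sS-\partial_1\sR)$, and therefore
\[
 d(\omega+\alpha\xi)
 =\alpha\bigl(\beta(\sL\sR-4\lambda\sS)+\gamma(\sR+\sL\sS)-d\xi\bigr).
\]
The forms $\beta\sigma$ and $\gamma\sigma$ are multiples of $d\alpha$. So,
modulo $\alpha$ and $d\alpha$, we have
$d\xi\equiv d(\beta\gamma)\sZ\equiv(\gamma\theta_1-2\beta\tau)\sZ$. Comparison
with \eqref{eq:PQ} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Theorem~\ref{thm:hadwiger}(ii) and Lemma~\ref{lem:AGS}, it remains to
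decide when $\beta\sP+\gamma\sQ$ is nonnegative on the graphs of positive
definite operators. This is the same pointwise question as in \cite{BernigFu}.
We include the argument.

Let $W=\{u,iu\}^\perp\cong\mathbb C^N$. By the normal form for K\"ahler angles
\cite{Tasaki}, every real subspace $E\subseteq W$ splits along an orthogonal
decomposition of $W$ into complex lines and planes. It meets each plane in a
real $2$-plane, of some K\"ahler angle $\varphi$. On the split plane
$E\oplus E^\perp\subseteq W\oplus W$, the form $\Theta^N/N!$ is then a product
of factors. A line contributes $x$, $y$, or $z$, according as it meets $E$ in
dimension $2$, $1$, or $0$. A plane contributes
$xz\cos^2\varphi+y^2\sin^2\varphi$.

Hence each monomial $\mathsf Y=\theta_2^a\theta_1^b\theta_0^c$ of degree $N$
is nonnegative on split planes, and so on graphs of positive definite
operators on $W$. Now let $A$ be positive definite on $u^\perp$. The value of
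$\beta\mathsf Y$ on its graph is the value of $\mathsf Y$ for the compression
of $A$ to $W$. The value of $\gamma\mathsf Y$ is $\langle A(iu),iu\rangle$
times the value of $\mathsf Y$ for the Schur complement on $W$. Both operators
are positive definite. So nonnegative coefficients are sufficient.

For necessity, take $E=\mathbb C^a\oplus\R^b\subseteq W$, where $a+b+c=N$. On
the split plane in $u^\perp\oplus u^\perp$ belonging to $\R iu\oplus E$, the
only nonzero monomial is $\beta\theta_2^a\theta_1^b\theta_0^c$. On the one
belonging to $E$, it is $\gamma\theta_2^a\theta_1^b\theta_0^c$. Both values
are positive, so every coefficient of $\sP$ and $\sQ$ must be nonnegative.
\end{proof}

For example, let $m=2$, $\sR=\sum r_j\theta_j$, $\sS=s_0\theta_0+s_2\theta_2$,
and $s=s_2-\lambda s_0$. The six conditions are
\[
 r_0\geq0,\qquad r_2\geq0,\qquad r_2\geq\lambda r_0,\qquad
 s\leq2r_1\leq3s-2\lambda s_0,\qquad t\geq\lambda(6s-4r_1+4s_2).
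\]

\end{document}
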